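\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Periodic divisors]{A short proof of Zhang's theorem on the periodic divisors
of a strongly primitive automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.-Q.~Zhang proved that the Picard number of a compact K\"ahler manifold bounds the
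number of prime divisors that are periodic under a strongly primitive automorphism of
positive entropy. He also proved that, on a projective threefold, a non-periodic prime
divisor contains only finitely many periodic curves. We give a short proof of both
statements. It applies the Cayley--Hamilton theorem to divisors, and needs neither
classification theory nor the nef reduction.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and manifolds are complex and connected. Consider an automorphism $g$ of a
compact K\"ahler manifold $X$. It has {\it positive entropy} if the spectral radius of
$g^*$ on $H^*(X,\C)$ exceeds $1$. It is {\it strongly primitive} if no positive power of
it preserves a nontrivial fibration on an equivariant bimeromorphic model of $X$; the
precise meaning is recalled in \ref{conv}. An irreducible subvariety mapped to itself by
a positive power of $g$ is called {\it $g$-periodic}. We write $\rho(X)$ for the Picard
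number.

The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[{Zhang \cite[Theorem 1.1]{Zh}}]\label{main}
Suppose that $g$ is a strongly primitive automorphism of positive entropy of a compact
K\"ahler manifold $X$.
\begin{itemize}
\item[(1)] The number of $g$-periodic prime divisors on $X$ does not exceed $\rho(X)$.
\item[(2)] Suppose also that $X$ is projective of dimension three. If a prime divisor
$D\subset X$ contains infinitely many $g$-periodic curves, then $D$ is $g$-periodic.
\end{itemize}
\end{theorem}

Both parts come from one observation. Let $\chi$ be the characteristic polynomial of
$g^*$ on $H^1(X,\Z)$. Then $\chi(g^*)$ turns each cohomologically trivial divisor into the
divisor of a meromorphic function $f$. If we start from a relation among invariant prime
divisors, then $f$ is an equivariant map to $\PP^1$, which primitivity forbids. This gives
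(1). If we start from a relation among the iterates of a non-periodic $D$, then
primitivity forces $\dim X$ of the functions $f\circ g^k$ to be algebraically independent.
So a sum of iterates of $D$ is big, and (2) follows from the Hodge index theorem.

\begin{remark}\label{earlier}
$ $
\begin{itemize}
\item[(1)]
The proof in \cite{Zh}, the only earlier proof of the whole theorem that we know, splits
according to the irregularity $q(X)$. For $q(X)>0$ it goes through a structure theorem.
This rests on the finiteness of the action on the base of the Iitaka fibration, on
Kawamata's characterization of tori, and on Ueno's theory of their subvarieties. For
$q(X)=0$ it uses Lieberman's theorem on automorphism groups and, for part (2), the nef
reduction and a case analysis by Iitaka dimension \cite[Lemmas 2.7, 2.10, 2.11]{Zh}. We use
none of these, and we do not split into cases. The structure theorem and the results on
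weakly primitive automorphisms in \cite{Zh} are of independent interest and are not
reproved here.

\item[(2)]
We keep two ideas from \cite{Zh}. One is that linear relations among prime divisors should
produce fibrations. The other is the last step of \ref{pfmain}, the Hodge index theorem on
a resolution of $D$. For surface automorphisms, compare \cite[Proposition 3.1]{Ka}.

\item[(3)]
Cantat \cite{Ca} obtains an invariant fibration from more than $\dim X+h^{1,1}(X)$
invariant hypersurfaces. Algebraic finiteness theorems of the same kind are in
\cite{BRS} and \cite{BMT}. These results have weaker hypotheses, but they give neither the
bound $\rho(X)$ nor part (2).

\item[(4)]
The devices that we combine have appeared separately. Kawaguchi and Silverman \cite{KS} use
an integral polynomial in $g^*$ that annihilates the Picard group to construct canonical
heights. Lemma \ref{prim}~(2) is a simple case of Nakayama's Chow reduction (see
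\cite[\S4]{MZ}), and the Hilbert scheme is used in the same way in \cite{LL}. The quotient
torus in Lemma \ref{one} is a standard construction; cf.~\cite{RRZ}. Theorem \ref{big} can
also be deduced from the dynamical Iitaka fibration of Meng and Zhang \cite[\S4]{MZ}, which
is the closest precedent for our treatment of part (2). We prove directly everything that
we need from this list.
\end{itemize}
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions.}
From now on, $X$ is a compact K\"ahler manifold of dimension $n$, and $g\in\Aut(X)$. The
map $c_1:\Pic(X)\to H^2(X,\Z)$ has kernel $\Pic^0(X)=H^1(X,\SO_X)/H^1(X,\Z)$. Its image
$\NS(X)$ has rank $\rho(X)$. A class in $H^{1,1}(X,\R)$ is {\it nef} if it is a limit of
K\"ahler classes. We denote by $\chi\in\Z[t]$ the characteristic polynomial of $g^*$ on
$H^1(X,\Z)$; it equals $1$ when this group is zero.

We take strong primitivity in the sense of \cite[2.1]{Zh}. It forbids the existence of an
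integer $s>0$, compact K\"ahler manifolds with automorphisms $(X',g')$ and $(Z,g_Z)$, and an
equivariant surjective morphism $X'\to Z$, such that $0<\dim Z<n$ and $(X',g')$ is linked
to $(X,g^s)$ by a chain of equivariant bimeromorphic morphisms and their inverses. Strong
primitivity and positivity of entropy both pass to positive powers of $g$.
\end{setup}

\begin{setup}\label{facts}
{\bf Standard facts.}
Besides basic Hodge theory, the Albanese map and the Hilbert scheme, we use the following.

(a) If $g$ has positive entropy, then $n\ge2$, and both $g^*$ and its inverse have spectral
radius $>1$ on $H^{1,1}(X,\R)$; see \cite{DS}. The Perron--Frobenius theorem \cite{Bi} for
the nef cone then gives nonzero nef classes $L^+$ and $L^-$ with
$$g^*L^{\pm}=\lambda_{\pm}L^{\pm},\qquad \lambda_+>1>\lambda_->0 .$$

(b) ({\it Hodge index theorem.}) If $n\ge2$ and $H$ is a K\"ahler class, then the form
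$(x,y)\mapsto x\cdot y\cdot H^{n-2}$ on $H^{1,1}(X,\R)$ has signature $(1,h^{1,1}(X)-1)$.
In particular, it is positive on any two linearly independent nef classes.

(c) ({\it Kodaira's lemma} \cite[Lemma 2.60]{KM}.) Let $X$ be projective and $E$ a
{\it big} divisor, that is, $h^0(X,mE)\ge cm^n$ for some $c>0$ and all large $m$. Then a
positive multiple of $E$ is linearly equivalent to an ample divisor plus an effective one.

(d) ({\it Support theorem} \cite[Chapter III, \S2]{De}.) A closed positive $(1,1)$-current
supported in an analytic subset $R\subsetneq X$ is a linear combination of the currents of
integration over the prime divisors contained in $R$. We also recall that every nef class
contains a closed positive current, namely a weak limit of K\"ahler forms.

(e) ({\it Canonical resolution} \cite[\S13]{BM}.) An irreducible subvariety $Y$ of a compact
K\"ahler manifold has a resolution to which all automorphisms of $Y$ lift. It is obtained by
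finitely many blowups, so it is a compact K\"ahler manifold.
\end{setup}

The definition in \ref{conv} involves only morphisms and biregular actions. The first lemma
removes this restriction. If primitivity is defined by meromorphic maps, as is now
customary, the lemma holds by definition.

\begin{lemma}\label{prim}
Let $g$ be strongly primitive.
\begin{itemize}
\item[(1)] Let $Y$ be an irreducible subvariety of a compact K\"ahler manifold,
$h\in\Aut(Y)$, and $\pi:X\dashrightarrow Y$ a dominant meromorphic map with
$\pi\circ g=h\circ\pi$. Then $\dim Y\in\{0,n\}$.
\item[(2)] Let $X$ be projective and $\C\subseteq K\subseteq\C(X)$ a field with $g^*K=K$.
Then $K$ has transcendence degree $0$ or $n$ over $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the canonical resolution of $Y$, and $g_Z$ the lift of $h$. The graph of
$X\dashrightarrow Z$ in $X\times Z$ is invariant under $g\times g_Z$. Its canonical
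resolution $X'$ has an equivariant bimeromorphic morphism to $X$ and an equivariant
surjective morphism to $Z$. Hence $\dim Z\in\{0,n\}$.

(2) As a subextension of $\C(X)$, the field $K$ is finitely generated over $\C$. So it comes
from a dominant rational map $p:X\dashrightarrow W$ to a projective variety, and
$p\circ g=h\circ p$ for a birational selfmap $h$ of $W$. Let $\Gamma\subset X\times W$ be
the closed graph of $p$, and regard its fibres $\Gamma_w$ as subschemes of $X$. By generic
flatness, $w\mapsto\Gamma_w$ is a rational map $\gamma:W\dashrightarrow\Hilb(X)$. A general
$\Gamma_w$ contains a point where $p$ is defined, and such a point lies on no other fibre.
So $\gamma$ is generically injective, and the closure $Y$ of its image is a projective
variety of dimension $\dim W$.

Since $g\times h$ preserves $\Gamma$, we have $g(\Gamma_w)=\Gamma_{h(w)}$ for general $w$.
Thus the automorphism of $\Hilb(X)$ induced by $g$ preserves $Y$, and (1) applies to
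$\gamma\circ p:X\dashrightarrow Y$.
\end{proof}

The next lemma is our source of meromorphic functions.

\begin{lemma}\label{CH}
If $E$ is a divisor on $X$ with $c_1(E)=0$, then $\chi(g^*)E=\divi(f)$ for some nonzero
meromorphic function $f$ on $X$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\chi(g^*)$ annihilates $H^1(X,\C)$. Hence it annihilates
the quotients $H^1(X,\SO_X)$ and $\Pic^0(X)$. The last group contains $\SO_X(E)$.
\end{proof}

On an invariant divisor, $\chi(g^*)$ is multiplication by $\chi(1)$. We need this integer
to be nonzero for Theorem \ref{main}~(1), though not for (2).

\begin{lemma}\label{one}
If $g$ is strongly primitive and of positive entropy, then $\chi(1)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\chi(1)=0$. On $A=\Alb(X)$, the map $g$ induces $x\mapsto u(x)+a$, where $u$
is a group automorphism and $a\in A$. As $H^1(A,\R)=H^1(X,\R)$, the endomorphism $u-\id$ has
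determinant zero. So $B:=A/(u-\id)A$ is a nonzero torus, on which $g$ acts by a translation.
The equivariant map $b:X\to B$ is nonconstant, since $b^*$ is injective on $H^1(B,\R)$. By
Lemma \ref{prim}~(1), $\dim b(X)=n$. Hence the $g$-invariant analytic set $R$ where $db$ is
not injective is a proper subset of $X$.

Let $\omega$ be the pullback by $b$ of a translation invariant K\"ahler form. Then
$g^*\omega=\omega$, $\omega\ge0$ on $X$, and $\omega>0$ on $X\setminus R$. Since $g^*$
preserves intersection numbers,
$L^+\cdot[\omega]^{n-1}=\lambda_+\,L^+\cdot[\omega]^{n-1}$, so this number is zero.

Take a closed positive current $T$ in the class $L^+$. The positive measure
$T\wedge\omega^{n-1}$ has total mass zero. On $X\setminus R$ it is, up to a constant factor,
the trace measure of $T$ for the metric $\omega$, so $T$ vanishes there. By
\ref{facts}~(d), $T$ is a combination of the finitely many prime divisors in $R$. These are
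permuted by $g$, so a positive power of $g^*$ fixes $L^+$. This contradicts $L^+\ne0$ and
$\lambda_+>1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We deduce Theorem \ref{main} from two statements that hold in every dimension. The first
concerns periodic divisors, and the second non-periodic ones.

\begin{theorem}\label{indep}
If $g$ is strongly primitive and of positive entropy, then the classes of the $g$-periodic
prime divisors are linearly independent in $\NS(X)\otimes\Q$.
\end{theorem}

\begin{theorem}\label{big}
Let $X$ be projective, $g$ strongly primitive, and $D$ a prime divisor that is not
$g$-periodic. Put $D_k:=(g^k)^*D$ for $k\in\Z$. Then some finite sum $\sum a_kD_k$, with
integers $a_k\ge0$, is big.
\end{theorem}

\begin{setup}
{\bf Proof of Theorem \ref{indep}}
\end{setup}

Suppose not. Clearing denominators and torsion in a linear relation, we get a divisor
$E\ne0$ with $g$-periodic components and $c_1(E)=0$. Replace $g$ by a positive power so that
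$g^*E=E$, and let $\chi$ refer to the new $g$. Lemmas \ref{CH} and \ref{one} give a
meromorphic function $f$ with
$$\divi(f)=\chi(g^*)E=\chi(1)E\ne0 .$$
So $f$ is nonconstant. Since $f\circ g$ has the same divisor as $f$, we have $f\circ g=cf$
with $c\in\C^*$. Thus $f:X\dashrightarrow\PP^1$ is equivariant for the automorphism
$z\mapsto cz$. As $n\ge2$, this contradicts Lemma \ref{prim}~(1). \qed

\begin{setup}
{\bf Proof of Theorem \ref{big}}
\end{setup}

Since $\NS(X)$ has finite rank, there is a nonzero $P\in\Z[t]$ with $c_1(P(g^*)D)=0$. By
Lemma \ref{CH},
$$(\chi P)(g^*)D=\divi(f)$$
for a rational function $f$. This divisor is nonzero, because $\chi P\ne0$ and the $D_k$ are
pairwise distinct prime divisors. So $f$ is nonconstant.

The field $K:=\C(f\circ g^k\,;\,k\in\Z)$ satisfies $g^*K=K$, so it has transcendence degree
$n$ by Lemma \ref{prim}~(2). Choose algebraically independent $f_1,\dots,f_n$ among the
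$f\circ g^k$, and let $E$ be the sum of their polar divisors. Then $E=\sum a_kD_k$ with
$a_k\ge0$. The monomials of degree at most $m$ in $f_1,\dots,f_n$ are linearly independent
elements of $H^0(X,mE)$. Hence $h^0(X,mE)\ge\binom{m+n}{n}$, and $E$ is big. \qed

\begin{setup}\label{pfmain}
{\bf Proof of Theorem \ref{main}}
\end{setup}

Part (1) follows at once from Theorem \ref{indep}.

For (2), suppose that $D$ contains infinitely many $g$-periodic curves but is not
$g$-periodic. By Theorem \ref{big} and \ref{facts}~(c), some effective divisor
$E=\sum a_kD_k$ is linearly equivalent to $H+F$, with $H$ ample and $F$ effective. The nef
classes $L^+$ and $L^-$ belong to different eigenvalues, so they are linearly independent.
By \ref{facts}~(b),
$$L^+\cdot L^-\cdot E\ \ge\ L^+\cdot L^-\cdot H\ >\ 0 .$$
Hence $L^+\cdot L^-\cdot D_k>0$ for some $k$. Applying $(g^k)^*$, we get
$$L^+\cdot L^-\cdot D=(\lambda_+\lambda_-)^k\,L^+\cdot L^-\cdot D_k>0 .$$
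Let $\nu:S\to D\subset X$ be a projective resolution and $M:=\nu^*(L^++L^-)$. Then
$M^2\ge2\,L^+\cdot L^-\cdot D>0$. So the intersection form of $S$ is negative definite on
$M^{\perp}\subset H^{1,1}(S,\R)$, by \ref{facts}~(b).

If $C$ is a curve with $g^s(C)=C$ and $s>0$, then
$L^{\pm}\cdot C=\lambda_{\pm}^s\,L^{\pm}\cdot C$, so $L^{\pm}\cdot C=0$. All but finitely
many curves in $D$ meet the open set over which $\nu$ is an isomorphism. Taking strict
transforms, we obtain infinitely many irreducible curves on $S$ with classes in
$M^{\perp}$. A linear relation among these classes in $\NS(S)$ gives effective divisors
$F_1\ne0$ and $F_2$ that have no common component and have the same class, which lies in
$M^{\perp}$. Then $F_1^2=F_1\cdot F_2\ge0$, so this class is zero. That is impossible for a
nonzero effective divisor on a projective surface. \qed

\end{document}
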